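\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}
\newcommand{\V}{\mathfrak V}
\newcommand{\CV}{\mathrm C\mathfrak V}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\title{Compact groups whose centralisers satisfy a law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact group in which the centralisers of all non-trivial elements satisfy one and the same law. We prove that $G$ is isomorphic to $\mathrm{SO}(3)$, or is virtually pro-$p$, or satisfies a law itself. The conclusion fails if the law is allowed to vary with the element, even for prosoluble groups with virtually abelian centralisers.
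\end{abstract}
\maketitle

\section{Introduction}

Conditions on centralisers have proved to be very restrictive for profinite groups, with one persistent exception: a free pro-$p$ group has procyclic centralisers and satisfies no law. Shumyatsky, Zalesskii and Zapata~\cite{SZZ} showed that a profinite group with abelian centralisers is virtually abelian or virtually pro-$p$. Results of a similar kind followed for centralisers that are pronilpotent~\cite{S1}, virtually procyclic~\cite{SZ}, or of bounded rank~\cite{S2}. Shumyatsky and Thillaisundaram~\cite{ST} then considered $\mathrm{CA}_d$-groups, in which the centralisers of non-trivial elements are soluble of derived length at most~$d$. They proved that a profinite $\mathrm{CA}_d$-group is virtually soluble or virtually pro-$p$, provided that $d\le2$ or that the group is prosoluble.

The proofs of these theorems rely on the particular condition imposed. In this paper we show that there is a principle behind them which holds for an arbitrary law. Let $\V$ be a proper variety of groups, that is, a variety satisfying some non-trivial law. We call $G$ a \emph{$\CV$-group} if $C_G(x)\in\V$ whenever $1\ne x\in G$. Our main result is as follows.

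\begin{theorem}\label{thm:main}
Let $\V$ be a proper variety and $G$ a compact Hausdorff $\CV$-group. Then $G\cong\mathrm{SO}(3)$, or $G$ is virtually pro-$p$ for some prime~$p$, or $G$ satisfies a non-trivial law.
\end{theorem}

Both exceptions are needed, as $\mathrm{SO}(3)$ and the non-abelian free pro-$p$ groups have metabelian centralisers and contain non-abelian free subgroups. The law in the conclusion must depend on $G$, as the groups $\mathrm{SL}_2(2^f)$ have abelian centralisers and no common law. For profinite groups we have more precise information. Call a profinite group \emph{semisimple} if it is a Cartesian product of finite non-abelian simple groups.

\begin{theorem}\label{thm:structure}
Let $\V$ be a proper variety. Every profinite $\CV$-group $G$ has a normal series, of length bounded in terms of $\V$ only, whose factors are pronilpotent or semisimple. If $G$ is not virtually pro-$p$ for any $p$, then each pronilpotent factor is virtually in $\V$, and each semisimple factor involves only finitely many isomorphism types of simple groups.
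\end{theorem}

The first assertion includes finite groups, and so extends to all laws the bound of Casolo and Jabara for the Fitting height of a finite soluble $\mathrm{CA}_d$-group (see \cite[Lemma~2.7]{ST}). The second recovers \cite[Theorem~1.2]{ST}. It also shows, for every $d$, that a profinite $\mathrm{CA}_d$-group is virtually soluble or virtually pro-$p$ unless it has a normal section isomorphic to an infinite Cartesian power of one finite non-abelian simple group. Such sections occur in general, since an infinite power of $A_5$ satisfies a law. We do not decide here whether they occur for soluble~$\V$, which is the question asked in~\cite{ST}.

The arguments of~\cite{ST} rest on bounds for the Fitting height in terms of derived lengths, and most of our work goes into replacing these. For a set of primes $\pi$, the \emph{nilpotent $\pi$-length} $\ell_\pi(G)$ of a finite soluble group $G$ is the least number of $\pi$-factors in a normal series whose factors are $\pi'$-groups or nilpotent $\pi$-groups.

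\begin{theorem}\label{thm:hall}
For each $n$ there is a number $L(n)$ such that, for every set of primes $\pi$, a finite soluble group $G$ whose $\pi$-Hall subgroups satisfy a non-trivial law of length $n$ has $\ell_\pi(G)\le L(n)$.
\end{theorem}

For $\pi=\{p\}$ this is the soluble case of a problem of Wilson~\cite[Problem~9.68]{Kou}. The classical special cases are due to Hall and Higman~\cite{HH}; see the survey~\cite{Kh}. When $\pi$ is the set of all primes, $\ell_\pi$ is the Fitting height, and a bound in that case is stated in the preprint~\cite{FLP2}, which we do not use. Laws were related to the non-soluble length in~\cite{BS,FLP1}. The idea of violating a law one letter at a time, by separating the points along a trajectory, comes from Bhattacharjee~\cite{Bh} and Ab\'ert~\cite{Ab}. Here we combine it with Fox derivatives and with a linear version of the same separation property. Theorem~\ref{thm:hall} does not depend on the classification of finite simple groups, whereas Theorems~\ref{thm:main} and~\ref{thm:structure} do.

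Finally, it is essential that the centralisers have a law in common.

\begin{theorem}\label{thm:example}
There is a torsion-free prosoluble group which is not virtually pro-$p$ for any $p$ and satisfies no law, although the centraliser of each non-trivial element is soluble and virtually abelian.
\end{theorem}

\medskip
\noindent\textit{Notation.} Subgroups of topological groups are closed unless they are called free. Groups act on the right, and $X^\Omega$ is the group induced by $X$ on a set or module $\Omega$. We write $h(G)$ for the Fitting height, $\gamma_\infty(G)$ for the pronilpotent residual, and $\rk$ for the rank of a linear map. For profinite Sylow theory we refer to~\cite{RZ}.

\medskip
\noindent\textit{Organisation.} Section~\ref{sec:prelim} contains auxiliary facts on finite groups, and Theorem~\ref{thm:hall} is proved in Section~\ref{sec:hall}. Prosoluble groups are treated in Section~\ref{sec:prosoluble}, and Theorems~\ref{thm:main} and~\ref{thm:structure} follow in Section~\ref{sec:main}. Section~\ref{sec:example} gives the example.

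\section{Preliminaries}\label{sec:prelim}

In this section and the next, we fix a set of primes $\pi$ and write $\ell=\ell_\pi$. None of the bounds depends on~$\pi$.

The parameter $\ell$ does not increase on passing to sections, is subadditive in extensions, and is at most the derived length. For a subdirect product it is the maximum of its values on the factors. Hence a finite soluble group $X$ has a least normal subgroup $X_{(k)}$ with $\ell(X/X_{(k)})\le k$. This subgroup is characteristic, and $\ell(X_{(k)})\ge\ell(X)-k$.

\begin{lemma}\label{lem:basic}
Let $X$ be a finite soluble group.
\begin{enumerate}
\item[\textup{(i)}] If $\ell(X)\ge2$, then every normal series of $X$ with elementary abelian factors has a $\pi$-factor $B$ with $\ell(X^B)\ge\ell(X)-1$.
\item[\textup{(ii)}] Let $X$ be normal in a finite group $Y$. If $V$ is an irreducible $Y$-module and $U$ is a non-zero $X$-section of $V$, then $\ell(X^U)=\ell(X^V)$. If $Y$ is transitive on $\Omega$ and $\Delta$ is an $X$-orbit, then $\ell(X^\Delta)=\ell(X^\Omega)$.
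\item[\textup{(iii)}] If $X$ is linear of degree $D$, then its derived length, and hence $\ell(X)$, is bounded in terms of~$D$.
\item[\textup{(iv)}] If $X$ is not nilpotent, then $[O_p(X),O^p(X)]\ne1$ for some prime~$p$.
\item[\textup{(v)}] If $X=O^p(X)$ acts on a finite $p$-group $P$, then $[P,X,X]=[P,X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the intersection of the centralisers of the $\pi$-factors is $p$-nilpotent for every $p\in\pi$, so it has $\ell\le1$. Part (ii) follows from Clifford's theorem and the remark on subdirect products, and (iii) is the theorem of Zassenhaus. If the conclusion of (iv) fails, then the Fitting subgroup is hypercentral, which forces $X$ to be nilpotent. For (v), note that $X$ induces a $p$-group on $P/[P,X,X]$.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $U$ be a module for a finite group $X$ over a field, generated by a vector $v\ne0$, and let $K$ be a subspace of $U$. The proportion of $g\in X$ with $vg\in K$ is at most $\dim K/\dim U$.
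\end{lemma}

\begin{proof}
Choose a basis $vg_1,\dots,vg_m$ of $U$. For each $g\in X$, at most $\dim K$ of the vectors $vg_ig$ lie in $K$. Now average over~$g$.
\end{proof}

\begin{lemma}\label{lem:lowrank}
Let $X$ be a soluble irreducible subgroup of $\mathrm{GL}(E)$, where $E$ is a finite vector space, and let $k\ge1$. The elements $g\in X$ with $\rk(g-1)\le k$ generate a normal subgroup whose derived length is bounded in terms of~$k$.
\end{lemma}

\begin{proof}
We first recall why $\rk(g-1)\ge\frac14\dim E$ for all $g\ne1$ when $X$ is primitive. In that case a non-trivial element of an abelian normal subgroup fixes no non-zero vector. So we may assume that $g$ is not central. Let $K$ be the normal closure of $g$, and let $Q$ be minimal among the normal subgroups not centralised by $K$. Choose $a\in Q$ with $[g,a]\ne1$. Either $[g,a]\in Z(Q)$, or some $[g,a,a']\neq1$ with $a'\in Q$ lies in $K\cap Q'$, which is abelian because $K$ centralises $Q'$. Each commutation at most doubles the rank, and the inequality follows.

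In general, by Lemma~\ref{lem:basic}(iii) it suffices to show that the elements in question are trivial, or that they stabilise all the summands in a decomposition of $E$ into subspaces of dimension at most $16k^2$. Assume that $\dim E>16k^2$. Choose a system of imprimitivity $E=E_1\oplus\dots\oplus E_s$, possibly with $s=1$, for which $\dim E_1$ is minimal subject to exceeding $4k$. An element $g$ with $\rk(g-1)\le k$ stabilises every $E_i$, so we may assume that $\dim E_1>16k^2$.

If the stabiliser of $E_1$ acts primitively on $E_1$, then $g=1$ by the first paragraph. Otherwise $E_1$ splits into $t>1$ blocks that are permuted primitively. They have dimension at most $4k$ by minimality, so $t>4k$. A non-trivial element of a soluble primitive group of degree $t$ moves at least $t/2$ points. Thus if $g$ moved one of these blocks or of their translates, we would have $\rk(g-1)\ge t/4>k$. Hence $g$ stabilises all of them.
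\end{proof}

We will also use the following results. The \emph{non-soluble length} of a finite group is the least number of semisimple factors in a normal series with soluble or semisimple factors.

\begin{lemma}\label{lem:cited}
\begin{enumerate}
\item[\textup{(i)}] \cite{Na} The number of $p$-Sylow subgroups of a subgroup of a finite $p$-soluble group divides that of the whole group.
\item[\textup{(ii)}] \cite{Tu} If $a$ is an automorphism of prime order $p$ of a finite soluble $p'$-group $D$, then $h(D)\le h(C_D(a))+2$.
\item[\textup{(iii)}] \cite[Corollary 1.2]{KS} The non-soluble length of a finite group is at most the maximum Fitting height of its soluble subgroups.
\item[\textup{(iv)}] \cite{Jo} A proper variety contains only finitely many finite non-abelian simple groups, up to isomorphism.
\item[\textup{(v)}] \cite[Theorem 6.11]{LN} A quadratic form on $\F_q^{\,m}$ has at least $q^{m-2}$ zeros.
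\end{enumerate}
\end{lemma}

\section{Laws in Hall subgroups}\label{sec:hall}

Throughout this section $G$ is a finite soluble group, $H$ is a $\pi$-Hall subgroup, and $N$ is a normal subgroup of $G$. A random tuple $y=(y_1,\dots,y_d)$ is called \emph{$N$-random} if it is uniformly distributed on some coset of $(N\cap H)^d$ in $H^d$. This property passes to quotients of $G$ and survives inverting an entry. If $M\le N$ is normal in $G$, then after conditioning on the values of the $y_i$ modulo $M$, the tuple $y$ is $M$-random.

Words are reduced words in $X_1,\dots,X_d$. We will prove the following two statements for all $n$, with constants independent of $G$, $N$, $d$ and the coset. In both of them $y$ is $N$-random.

\begin{enumerate}
\item[$(A_n)$] For every $\eps>0$ there is $L$ with the following property. Let $\Delta$ be an $N$-orbit in a $G$-set, with $\ell(N^\Delta)\ge L$, and let $\omega\in\Delta$ be uniformly distributed and independent of $y$. If $u$ is a non-trivial word of length at most $n$, then $\Pr(\omega u(y)=\omega)\le\eps$.

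\smallskip
\item[$(B_n)$] There is $c>0$ such that for every $\eps>0$ there is $L$ with the following property. Let $p$ be any prime, $V$ an irreducible $\F_pG$-module with $\ell(N^V)\ge L$, and $U\ne0$ an $N$-submodule. Let
\[
r=1+a_1w_1+\dots+a_mw_m,
\]
where $m\le n$, the $a_i$ are integers, and the $w_i$ are non-trivial words of length at most $n$. Then $\dim Ur(y)\ge c\dim U$ with probability at least $1-\eps$.
\end{enumerate}

Clearly $(B_0)$ holds. \emph{From now until the end of Proposition~\ref{prop:B} we assume that $n\ge1$ and that $(B_{n-1})$ holds.} The letter $u$ denotes a non-trivial word of length at most~$n$.

Suppose that $u$ is cyclically reduced and begins with $X_1$, and let $r=\partial u/\partial X_1$ be its Fox derivative. Thus each occurrence of $X_1$ contributes to $r$ the initial segment of $u$ preceding it, and each occurrence of $X_1^{-1}$ contributes minus the initial segment ending with it. Since $u$ does not end with $X_1^{-1}$, the element $r$ has the form required in $(B_{n-1})$.

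Let $P\le N\cap H$ be normal in $H$. For $b\in P$ put $y[b]=(by_1,y_2,\dots,y_d)$. If $b$ is uniformly distributed and independent of $y$, then $y[b]$ has the same distribution as $y$. We have $u(y[b])=D(b)u(y)$, where $D(b)\in P$ is a product of the elements $w(y)b^{\pm1}w(y)^{-1}$, one for each term $\pm w$ of $r$. Let $H$ act on $\Hom(P,\F_p)$ by $(\chi g)(a)=\chi(gag^{-1})$. Then
\begin{equation}\label{eq:fox}
\chi(D(b))=(\chi r(y))(b)\qquad\text{for all }\chi\in\Hom(P,\F_p).
\end{equation}

\begin{lemma}\label{lem:subgroup}
For every $\eps>0$ there is $L$ such that $\Pr(u(y)\in Y_0)\le\eps$ whenever $Y_0\le G$ is normalised by $N$ and $\ell(N/(N\cap Y_0))\ge L$.
\end{lemma}

\begin{proof}
For any word $v$, the subgroup $Y_0^{v(y)}$ does not depend on $y$. So after conjugating $u$, and renumbering and inverting variables, we may assume that $u$ is cyclically reduced and begins with $X_1$.

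Put $K=N\cap Y_0$. Apply Lemma~\ref{lem:basic}(i) to the series induced on $N/K$ by a chief series of $G$ through $N$. We obtain a chief factor $M_1/M_2$ of $G$, with $M_1\le N$, which is a $p$-group for some $p\in\pi$, and such that $\ell(N^U)\ge L-1$, where
\[
U=\Hom(M_1/(M_1\cap K)M_2,\F_p)\le V=\Hom(M_1/M_2,\F_p).
\]
The subgroup $P=M_1\cap H$ covers $M_1/M_2$, so $V$ embeds in $\Hom(P,\F_p)$. If $u(y[b])$ and $u(y[b'])$ both lie in $Y_0$, then $D(b)D(b')^{-1}\in M_1\cap K$. By~\eqref{eq:fox}, every element of $Ur(y)$ then takes the same value at $b$ and $b'$. Hence, given $y$, the proportion of $b\in P$ with $u(y[b])\in Y_0$ is at most $p^{-\dim Ur(y)}$. As $L\to\infty$ we have $\dim U\to\infty$, by Lemma~\ref{lem:basic}(iii). The result now follows from $(B_{n-1})$.
\end{proof}

\begin{lemma}\label{lem:rank}
For every $k\ge1$ and $\eps>0$ there is $L$ with the following property. Let $N\le Y\le G$, let $q$ be a prime, and let $E\neq0$ be a finite $\F_qY$-module such that $\ell(N^{E_0})\ge L$ for every non-zero submodule $E_0$. Then the event
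\[
u(y)\in Y\quad\text{and}\quad \rk(u(y)-\alpha)\le k\text{ on $E$ for some }\alpha\in\F_q
\]
has probability at most $\eps$.
\end{lemma}

\begin{proof}
We may assume that $E$ is irreducible and, by taking $L$ large, that $\dim E>k$. Thus $\alpha=0$ does not occur. Let $X$ be generated by $Y^E$ and the scalars. By Lemma~\ref{lem:lowrank}, the scalars and the elements $g\in X$ with $\rk(g-1)\le k$ generate a normal subgroup of $k$-bounded derived length. Apply Lemma~\ref{lem:subgroup} to its preimage $Y_0$ in~$Y$.
\end{proof}

The next lemma is a weak form of $(A_n)$.

\begin{lemma}\label{lem:round}
There are $c_1>0$ and $L_1\ge1$ such that, in the situation of $(A_n)$, if $\ell(N^\Delta)\ge L_1$ then $\Pr(\omega u(y)=\omega)\le1-c_1$.
\end{lemma}

\begin{proof}
For any word $v$, the point $\omega v(y)$ is uniformly distributed on a fixed $N$-orbit and is independent of $y$. So we may again assume that $u$ is cyclically reduced and begins with $X_1$. We may also assume that $G$ is faithful and transitive on a set containing $\Delta$. Let $c$ and $L_0$ be given by $(B_{n-1})$ for $\eps=\frac12$, and put $L_1=L_0+2$.

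Let $N_0=N_{(L_0)}$ and $R=O_{\pi'}(N)$. As $\ell(N_0)\ge2$, the group $N_0R/R$ is not nilpotent. By Lemma~\ref{lem:basic}(iv) there is a prime $p$ such that, with $N_1=O^p(N_0)$,
\[
M/R:=[O_p(N_0R/R),N_1]\ne1.
\]
Here $p\in\pi$, the subgroup $M$ is normal in $G$, and $[M/R,N_1]=M/R$. Thus $N_1$ fixes no non-zero element of the $G$-module $W=\Hom(M/R,\F_p)$. We claim that if $0\ne\chi\in W$, and $g\in N$ is uniformly distributed and independent of $y$, then
\begin{equation}\label{eq:nonzero}
\Pr(\chi g\,r(y)\ne0)\ge c/4.
\end{equation}

Let $\overline W$ be a quotient of $\chi\F_pG$, of least dimension, on which $N_1$ acts non-trivially. Let $V$ be a minimal submodule of $\overline W$. Then $N_1$ is trivial on $\overline W/V$, so it is non-trivial on $V$ by Lemma~\ref{lem:basic}(v). Hence $\ell(N^V)>L_0$. Since $\overline\chi$ generates $\overline W$, there is $a\in N_1$ with $v:=\overline\chi a-\overline\chi\ne0$, and $v\in V$. By $(B_{n-1})$ and Lemma~\ref{lem:orbit}, applied to $U=v\F_pN$, we have $\Pr(vg\,r(y)\ne0)\ge c/2$. When $vg\,r(y)\neq0$, one of $\chi ag\,r(y)$ and $\chi g\,r(y)$ is non-zero. These two vectors have the same distribution, so \eqref{eq:nonzero} follows.

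Now let $P=M\cap H$. This is a $p$-Sylow subgroup of $M$ isomorphic to $M/R$, and we identify $W$ with $\Hom(P,\F_p)$. Let $\Delta_1$ be the set of points of $\Delta$ not fixed by $P$. The proportion of fixed points of $P$ in an orbit $\omega M$ equals the proportion of $p$-Sylow subgroups of $M$ lying in the stabiliser $M_\omega$. It is less than $1$, since these subgroups generate a non-trivial normal subgroup of $G$. By Lemma~\ref{lem:cited}(i) it is at most $\frac12$. Hence $|\Delta_1|\ge\frac12|\Delta|$.

Condition on $\omega\in\Delta_1$, and choose $\chi$ uniformly among the non-zero elements of $W$ vanishing on the proper subgroup $P_\omega$. The distribution of $\chi$ is invariant under $N_N(P)$. It is therefore invariant under $N$, because $N=RN_N(P)$ by the Frattini argument and $R$ acts trivially on $W$. So $\chi r(y)\ne0$ with probability at least $c/4$.

If $u(y[b])$ and $u(y[b'])$ both fix $\omega$, then $D(b)D(b')^{-1}\in P_\omega$, and $\chi r(y)$ agrees at $b$ and $b'$ by~\eqref{eq:fox}. Thus when $\chi r(y)\ne0$, the element $u(y[b])$ moves $\omega$ for at least half of all $b\in P$. We can take $c_1=c/16$.
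\end{proof}

\begin{proposition}\label{prop:A}
The statement $(A_n)$ holds.
\end{proposition}

\begin{proof}
We may assume that $G$ is faithful and transitive on a set $\Omega\supseteq\Delta$, so that $\ell(N)\ge L$. Call a normal subgroup $K\le N$ of $G$ \emph{saturated} if it is the kernel of the action of $N$ on the set $\Omega/K$ of $K$-orbits. For any normal subgroup $M\le N$ of $G$, the kernel of $N$ on $\Omega/M$ is saturated and has the same orbits as $M$. Take a maximal chain
\[
N=K_0>K_1>\dots>K_t=1
\]
of saturated subgroups. Let $\mathcal E_i$ be the event that $u(y)$ fixes $\omega K_i\in\Omega/K_i$. These events decrease with $i$, and we must bound $\Pr(\mathcal E_t)$.

The event $\mathcal E_i$ is determined by $\omega K_i$ and by $y$ modulo $K_i$. Condition on these data, and let $j>i$. Then $y$ is $K_i$-random, and $\omega K_j$ is uniformly distributed on a $K_i$-orbit $\Delta'$ in $\Omega/K_j$, with $\ell(K_i^{\Delta'})=\ell(K_i/K_j)$. By Lemma~\ref{lem:round},
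\begin{equation}\label{eq:decay}
\Pr(\mathcal E_j)\le(1-c_1)\Pr(\mathcal E_i)\qquad\text{if }\ell(K_i/K_j)\ge L_1.
\end{equation}

Choose $k\ge1$ with $2^{-k}\le\eps/2$, and let $L_2-1$ be given by Lemma~\ref{lem:rank} for $k$ and $\eps/2$. Suppose first that $\ell(K_i/K_{i+1})\ge L_2$ for some $i$. Condition as above with $j=i+1$, and work in $G/K_{i+1}$. Let $B$ be a minimal normal subgroup contained in $K=K_i/K_{i+1}$; it is an elementary abelian $q$-group. By the maximality of the chain, $B$ and $K$ have the same orbits on $\Omega/K_{i+1}$. A transitive abelian group is its own centraliser in the symmetric group, so $C_K(B)$ is abelian and $\ell(K^B)\ge L_2-1$.

Let $Y$ be the setwise stabiliser of $\Delta'$. The $Y$-module $E=B^{\Delta'}$ acts regularly on $\Delta'$. An element outside $Y$ fixes no point of $\Delta'$, and $g\in Y$ fixes a proportion at most $q^{-\rk(g-1)}$ of the points, where the rank is taken on $E$. Lemmas~\ref{lem:basic}(ii) and~\ref{lem:rank} now give $\Pr(\mathcal E_{i+1})\le\eps$.

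Suppose instead that $\ell(K_i/K_{i+1})<L_2$ for all $i$. Starting from the top, cut the chain into segments $K_i/K_j$ with $L_1\le\ell(K_i/K_j)<L_1+L_2$, leaving a remainder with $\ell<L_1$. There are at least $L/(L_1+L_2)-1$ such segments. So \eqref{eq:decay} gives $\Pr(\mathcal E_t)\le\eps$ once $L$ is large enough.
\end{proof}

\begin{proposition}\label{prop:B}
The statement $(B_n)$ holds, with $c=(2/9)^n/(4n+2)$.
\end{proposition}

\begin{proof}
We may assume that $G$ is faithful on $V$, so that $\ell(N)\ge L$ and $O_p(G)=1$. Let $\overline V$ and $\overline U$ be obtained by extending scalars to an algebraic closure of $\F_p$; this does not affect ranks.

Let $Z\le N$ be an abelian normal subgroup of $G$, to be chosen later. We have decompositions into weight spaces
\[
\overline V=\bigoplus_{\lambda\in\Lambda}\overline V_\lambda,\qquad \overline U=\bigoplus_{\lambda\in\Lambda}\overline U_\lambda .
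\]
The set $\Lambda$ of characters of $Z$ occurring in $\overline V$ is a single orbit under the commuting actions of $G$ and the Galois group. Choose $\lambda\in\Lambda$ independently of $y$, with probability $\dim\overline U_\lambda/\dim\overline U$. This distribution is $N$-invariant. Put
\[
r_\lambda=1+\sum_{i\,:\,\lambda w_i(y)=\lambda}a_iw_i(y).
\]
Call $\lambda$ \emph{good} for $y$ if $r_\lambda$ is injective on some subspace $U'_\lambda\le\overline U_\lambda$ of dimension at least $(2/9)^n\dim\overline U_\lambda$.

It suffices to choose $Z$ so that $\lambda$ is good for $y$ with probability at least $1-\eps/2$. Indeed, by Markov's inequality the good weights then have measure at least $\frac12$, except for a set of $y$ of probability at most $\eps$. For such $y$, join $\lambda$ to $\lambda w_i(y)$ whenever these are distinct. The resulting graph has degree at most $2n$, so there is an independent set $\Lambda'$ of good weights of measure at least $1/(4n+2)$. For $\lambda\in\Lambda'$, the map $r(y)$ followed by projection onto $\bigoplus_{\mu\in\Lambda'}\overline V_\mu$ agrees with $r_\lambda$ on $\overline U_\lambda$. This composite is therefore injective on $\bigoplus_{\lambda\in\Lambda'}U'_\lambda$, as required.

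Let $L_3$ be given by $(A_n)$ for $\eps/(2n)$. Let $L_4$ be given by Lemma~\ref{lem:rank} for $k=6n+4$ and $\eps/(2n)$. We take $L=L_3+L_4+2$.

\smallskip
\emph{Case 1: some abelian normal subgroup $Z\le N$ of $G$ has $\ell(N^Z)\ge L_3$.} The set $\Lambda$ generates the character group of $Z$. So by Lemma~\ref{lem:basic}(ii), every $N$-orbit $\Delta$ on $\Lambda$ has $\ell(N^\Delta)\ge L_3$. By $(A_n)$, with probability at least $1-\eps/2$ no $w_i(y)$ fixes $\lambda$. Then $r_\lambda=1$ and $\lambda$ is good.

\smallskip
\emph{Case 2: there is no such subgroup.} Then $N_0=N_{(L_3)}$ centralises every abelian normal subgroup of $G$ contained in $N$. The group $N_1=(N_0)_{(L_4)}$ is not nilpotent. By Lemma~\ref{lem:basic}(iv), there is a prime $q$ such that $X=O^q(N_1)$ does not centralise $O_q(N_1)$; note that $q\ne p$. Let $Q\le O_q(N_1)$ be minimal among the normal subgroups of $G$ not centralised by $X$, and put $Z=C_Q(X)$.

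By Lemma~\ref{lem:basic}(v) we have $Q=[Q,X]\le X$, so $Z$ is central in $Q$. By minimality $Q/Z$ is a chief factor of $G$. As $X$ acts non-trivially on it, $\ell(N_0^{Q/Z})>L_4$. By the assumption of this case, $Q$ is non-abelian and $N_0$ centralises $Z$.

Each $\lambda\in\Lambda$ is non-trivial on $Q'\le Z$, since the weights are conjugate. So $(a,b)\mapsto\lambda([a,b])$ defines a non-zero alternating form on the $\F_q$-space $Q/Z$. Let $E$ be the quotient by its radical. This is a symplectic space and a module for the stabiliser of $\lambda$, which contains $N_0$. Condition on $\lambda$ and on $y$ modulo $N_0$, and apply Lemmas~\ref{lem:basic}(ii) and~\ref{lem:rank} with $N_0$ in place of $N$. Let $g_1,\dots,g_s$ be those $w_i(y)$ that fix $\lambda$. With probability at least $1-\eps/2$ we have
\begin{equation}\label{eq:large}
\rk(g_i-\alpha)>6n+4\text{ on $E$}\qquad\text{for all $i$ and all }\alpha\in\F_q.
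\end{equation}
We show that \eqref{eq:large} makes $\lambda$ good.

First we find $e_1,\dots,e_s\in Q$ such that the images in $E$ of the $2s$ elements $e_i$ and $f_i=g_ie_ig_i^{-1}$ are linearly independent and pairwise orthogonal. Suppose that this has been done for the indices less than $i$, and let $S$ be the span of the images so far. Write $D=\dim E$, and let $\gamma$ be the map induced on $E$ by $e\mapsto g_ieg_i^{-1}$. The vectors $e$ with $e,e\gamma\in S^\perp$ form a subspace of codimension at most $4n$. By Lemma~\ref{lem:cited}(v), at least $q^{D-4n-2}$ of them are orthogonal to $e\gamma$. We must avoid $S$, and the $q$ subspaces $\{e: e(\gamma-\alpha)\in S\}$ for $\alpha\in\F_q$. By~\eqref{eq:large}, each of these $q+1$ subspaces has dimension at most $D-4n-5$. Hence a suitable $e_i$ exists.

The elements $e_i$ and $f_i$ commute as operators on $\overline V_\lambda$. The powers $e_i^q$ and $f_i^q$ lie in $Z$ and act there as the same scalar. Let $\Theta_i$ be the set of the $q$ roots of order $q$ of that scalar, that is, the solutions $\theta$ of $\theta^q=\lambda(e_i^q)$. By linear independence and non-degeneracy, conjugation by elements of $Q$ multiplies the $2s$ operators by arbitrarily prescribed $q$th roots of unity. Since $\overline U_\lambda$ is $Q$-invariant, their $q^{2s}$ joint eigenspaces in $\overline U_\lambda$ have equal dimensions.

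Split $\Theta_i$ into parts $\Theta'_i$ and $\Theta''_i$ of sizes $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$. Let $U'_\lambda$ be the sum of the joint eigenspaces in $\overline U_\lambda$ on which every $e_i$ has its eigenvalue in $\Theta'_i$ and every $f_i$ has its eigenvalue in $\Theta''_i$. Then $\dim U'_\lambda\ge(2/9)^s\dim\overline U_\lambda$. Let $\rho_i$ be the spectral projection of $e_i$ on $\overline V_\lambda$ corresponding to $\Theta'_i$, and put $\rho=\rho_1\cdots\rho_s$. For $v\in U'_\lambda$ we have $v\rho=v$, while $vg_i\rho_i=0$ because $g_ie_i=f_ig_i$. The $\rho_i$ commute, so $vr_\lambda\rho=v$. Thus $r_\lambda$ is injective on $U'_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
By induction $(B_n)$ holds for all $n$, and hence so does Lemma~\ref{lem:subgroup}. Apply that lemma with $N=G$, $Y_0=1$ and $\eps=\frac12$. If $\ell(G)$ is large enough in terms of $n$, then no non-trivial word of length $n$ vanishes identically on~$H$.
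\end{proof}

\section{Prosoluble groups}\label{sec:prosoluble}

In this section and the next, $\V$ is a proper variety. We put $L=L(n)$, where $n$ is the length of a non-trivial law of $\V$. The first lemma is \cite[Lemma~2.4]{ST}, with $\V$ in place of a soluble variety.

\begin{lemma}\label{lem:coprime}
Let $A$ and $B\ne1$ be subgroups of coprime orders in a profinite $\CV$-group, and suppose that $A$ normalises $B$. Then $A$ is virtually in $\V$. If $A$ is infinite, then $B\in\V$.
\end{lemma}

\begin{proof}
Let $K$ be a proper open normal $A$-invariant subgroup of $B$, and put $A_0=C_A(B/K)$. Coprime action gives $B=KC_B(A_0)$. Hence the open subgroup $A_0$ centralises a non-trivial element and belongs to $\V$. If $A$ is infinite, then $A_0\neq1$, so $B/K\in\V$ for every such $K$.
\end{proof}

\begin{lemma}\label{lem:finite}
A finite soluble $\CV$-group $X$ has $h(X)\le k:=(L+1)(L+2)+L$.
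\end{lemma}

\begin{proof}
Assume that $X\ne1$, and let $p$ divide $|X:X'|$. A $p$-Sylow subgroup has non-trivial centre and so lies in $\V$. By Theorem~\ref{thm:hall}, the $p$-length of $X$ is at most~$L$.

Let $D$ be a $p'$-Hall subgroup of $X$. As $D\le O^p(X)<X$, the Frattini argument shows that $N_X(D)$ contains an element $a$ of order $p$. Since $C_D(a)\in\V$, Theorem~\ref{thm:hall} for the set of all primes gives $h(C_D(a))\le L$. So $h(D)\le L+2$ by Lemma~\ref{lem:cited}(ii). Finally, $X$ has a normal series in which at most $L$ factors are $p$-groups and the remaining ones, at most $L+1$ in number, are isomorphic to sections of~$D$.
\end{proof}

The proof of the next result follows the pattern of \cite[Lemma~3.2]{ST} and \cite[Lemma~3.5]{SZZ}.

\begin{proposition}\label{prop:height}
A prosoluble $\CV$-group $G$ has $h(G)\le h_0:=k+2L+2$.
\end{proposition}

\begin{proof}
Put $B_0=G$ and $B_{i+1}=\gamma_\infty(B_i)$. We may assume that $B:=B_{k+1}\ne1$, so that $h(G/B)=k+1$. Choose a Sylow system of $B$ and let $T$ be its normaliser in $G$. Sylow systems are conjugate, so $G=BT$. Thus $h(T)>k$, and $T$ is infinite by Lemma~\ref{lem:finite}. Note that $T$ normalises the Hall subgroups of $B$ belonging to the system.

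Suppose that $T$ has an infinite $p$-Sylow subgroup. By Lemma~\ref{lem:coprime}, the $p'$-Hall subgroups of $B$ lie in $\V$. Applying Theorem~\ref{thm:hall} with $\pi=p'$ to the finite quotients of $B$, we get $h(B)\le2L+1$.

Otherwise, for every finite set of primes $\sigma$, the $\sigma'$-Hall subgroups of $T$ are infinite, and so the $\sigma$-Hall subgroups of $B$ lie in $\V$. Then every finite quotient of $B$ lies in $\V$, whence $h(B)\le L$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:structure}}\label{sec:main}

The class of $\CV$-groups is not closed under quotients. The following lemma records what does survive.

\begin{lemma}\label{lem:lift}
Let $M$ be a normal subgroup of a profinite $\CV$-group $G$. If a non-trivial $q$-element $a$ of $G/M$ centralises a pro-$q'$ subgroup $R$ of $G/M$, then $R\in\V$.
\end{lemma}

\begin{proof}
Let $S\le G$ be minimal subject to mapping onto $\langle a\rangle\times R$. By \cite[Lemma~2.8.15]{RZ}, the subgroup $\Phi=S\cap M$ lies in the Frattini subgroup of $S$ and is therefore pronilpotent. If $Q$ is a $q$-Sylow subgroup of $S$, then $Q\Phi$ is normal in $S$. Hence $S=\Phi N_S(Q)$, and $Q$ is normal by minimality.

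The preimage of $R$ in $S$ is normal, and has the normal $q$-Sylow subgroup $Q\cap\Phi$. By the Schur--Zassenhaus theorem it has a $q$-complement $D$, unique up to conjugacy. Thus $S=\Phi N_S(D)$, and $D$ is normal too. So $D$ centralises $Q\ne1$ and maps onto~$R$.
\end{proof}

\begin{lemma}\label{lem:infinite}
A profinite group $G$ that is not virtually pro-$p$ has an infinite pro-$p'$ subgroup.
\end{lemma}

\begin{proof}
We may assume that the $q$-Sylow subgroups are finite for all $q\ne p$. Given a finite soluble $p'$-subgroup $X$, choose an open normal subgroup $N$ of order coprime to $|X|$. Some prime $q\ne p$ divides $|N|$, and by coprime action $X$ normalises a $q$-Sylow subgroup $Q$ of $N$. Then $QX$ is a larger finite soluble $p'$-subgroup. Repeat this, and take the closure of the union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By \cite[Lemma~2.8.15]{RZ}, each soluble section of a finite quotient of $G$ is an image of a prosoluble subgroup of $G$. So its Fitting height is at most $h_0$, by Proposition~\ref{prop:height}. In view of Lemma~\ref{lem:cited}(iii), every finite quotient of $G$ has a normal series of length at most $h_0(h_0+2)$ with nilpotent or semisimple factors. Allowing trivial factors, we can take these series to have the same pattern. The existence of such a series passes to the inverse limit; see \cite[Lemmas~2 and~3]{Wi}. This proves the first assertion.

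Now suppose that $G$ is not virtually pro-$p$ for any $p$, and let $K/M$ be a pronilpotent factor. If its order has two prime divisors, then by Lemma~\ref{lem:lift} all its Sylow subgroups lie in $\V$, and hence so does $K/M$. So let $K/M$ be a pro-$p$ group. If $M$ is pro-$p$, then $K\in\V$ by Lemmas~\ref{lem:infinite} and~\ref{lem:coprime}. Otherwise $M$ has a $q$-Sylow subgroup $Q\ne1$ with $q\ne p$. By the Frattini argument, a $p$-Sylow subgroup of $N_K(Q)$ maps onto $K/M$. This subgroup is virtually in $\V$ by Lemma~\ref{lem:coprime}.

Finally, let $K/M=\prod_iS_i$ be a semisimple factor. If a prime divides $|S_j|$ but not $|S_i|$, then $S_i\in\V$ by Lemma~\ref{lem:lift}. Hence the orders of all the $S_i$ outside $\V$ have the same set of prime divisors. By the classification and Zsigmondy's theorem, only finitely many simple groups have a given set of prime divisors. The $S_i$ inside $\V$ fall into finitely many isomorphism types by Lemma~\ref{lem:cited}(iv).
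\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A product of finitely many proper varieties is proper, since a non-trivial verbal subgroup of a non-abelian free group is again non-abelian free. So if $G$ is profinite and not virtually pro-$p$, Theorem~\ref{thm:structure} shows that $G$ satisfies a law. It remains to consider the case where the identity component $G^0$ is non-trivial.

Suppose that $G^0$ is abelian. Its character group $\Gamma$ is discrete and torsion-free, and $G$ acts on it with open stabilisers. Let $G_1$ be the stabiliser of some $0\ne\chi\in\Gamma$. Averaging over $G_1$ gives a $G_1$-invariant homomorphism $\Gamma\to\Gamma\otimes\mathbb Q$ that does not kill $\chi$. Therefore $\Gamma$ has a non-trivial $G_1$-invariant character. By Pontryagin duality, $G_1$ centralises a non-trivial element of $G^0$. So $G$ is virtually in $\V$ and satisfies a law.

Suppose that $G^0$ is non-abelian. We use the structure theorem for compact connected groups \cite[Theorem~9.24]{HM}. It shows that $G^0$ contains a copy of $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. These groups satisfy no law, so such a copy has trivial centraliser in $G$. In particular $G^0$ has trivial centre, and is thus a Cartesian product of compact simple Lie groups. If its rank were at least $2$, the rank-one subgroup associated with a root would be centralised by a non-trivial torus. Hence $G^0\cong\mathrm{SO}(3)$. All automorphisms of this group are inner, so $G=G^0\times C_G(G^0)=G^0$.
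\end{proof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

Let $p_1,p_2,\dots$ be distinct primes. We define $G_1=V_1=\Z_{p_1}$ and $G_{n+1}=V_{n+1}\rtimes G_n$, where $V_{n+1}$ is a non-zero free $\Z_{p_{n+1}}$-module of finite rank on which $G_n$ acts through a finite quotient. As each $V_i$ is constructed, we identify it with $\Z_{p_i}^{s_i}$ and put
\[
\varphi_{i,n}(x_0,\dots,x_{s_i-1})=\sum_{j=0}^{s_i-1}x_jp_i^{\,jn}\pmod{p_i^{\,s_in}}.
\]
For a fixed $x\ne0$ we have $\varphi_{i,n}(x)\ne0$ as soon as $n$ exceeds the valuation of the first non-zero coordinate of~$x$.

Given $G_n$, choose $a$ such that $p_i^aV_i$ centralises $V_j$ whenever $i<j\le n$. Then $A=\prod_{i\le n}p_i^aV_i$ is an open abelian normal subgroup of $G_n$. Let $\mathcal O$ be the domain obtained from $\Z_{p_{n+1}}$ by adjoining a primitive root of unity $\zeta_i$ of order $p_i^{\,s_in}$, for each $i\le n$. Define a character $\psi\colon A\to\mathcal O^\times$ by
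\[
\psi(p_i^ax)=\zeta_i^{\varphi_{i,n}(x)}\qquad(x\in V_i),
\]
and let $V_{n+1}$ be the $\mathcal OG_n$-module induced from $\psi$.

The group $A$ acts diagonally on $V_{n+1}$ through the conjugates of $\psi$. Fix $0\ne x\in V_i$. The $G_n$-conjugates of $p_i^ax$ are the elements $p_i^ax'$, where $x'$ runs over the orbit of $x$ under $G_{i-1}$ (with $G_0=1$). This orbit is finite and does not depend on $n$. So for large $n$, every conjugate of $\psi$ is non-trivial on $p_i^ax$. Hence
\begin{equation}\label{eq:fpf}
C_{V_{n+1}}(x)=0\qquad\text{for all sufficiently large }n.
\end{equation}

Let $G=\varprojlim G_n$. This is a prosoluble group with Sylow subgroups $V_1,V_2,\dots$, so it is torsion-free and not virtually pro-$p$ for any $p$. The centraliser of a non-trivial element lies in that of one of its non-trivial Sylow components. Up to conjugacy, it therefore lies in $C_G(x)$ for some $0\ne x\in V_i$. By~\eqref{eq:fpf}, the group $C_G(x)$ embeds in $G_m$ for large $m$, and $G_m$ is soluble and virtually abelian.

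Finally, by \eqref{eq:fpf} and coprime action, for every $i$ there is $j>i$ with $V_j=[V_j,V_i]$. If $V_i$ lies in a normal subgroup $B$ of $G$, then $V_j\le\gamma_\infty(B)$. So no term of the lower Fitting series of $G$ is trivial, and the finite quotients of $G$ have unbounded Fitting height. By Theorem~\ref{thm:hall}, the group $G$ satisfies no law. \qed

\end{document}
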